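\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dt}{\Delta t}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\begin{document}

\title{Convergence analysis of energy conserving explicit time-stepping methods without CFL restriction for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit local time-stepping (LTS) methods confine small time-steps to the small elements of a mesh, but an element of size $h_\tau$ must still be updated about $\dt/h_\tau$ times per global step. Here we show that this cost can be removed. For every order $2k$ we construct an explicit, time-reversible leap-frog method which conserves a positive discrete energy exactly, is stable on every shape-regular mesh without any relation between $\dt$ and the mesh size, and needs a bounded number of operations per element and time-step. It uses a fixed number of multilevel sweeps and requires neither the solution of linear systems nor mass-lumping. We prove optimal $L^2$ and $H^1$ error estimates for conforming finite elements of any degree $m$. On a polygon with re-entrant angle $\omega$, LTS methods of any order need a multiple of $\varepsilon^{-\omega/\pi}$ operations to reach the accuracy $\varepsilon$ in $H^1$, whereas the new methods need $O(\varepsilon^{-2/m-1/(2k)})$.
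\end{abstract}

\noindent\textbf{AMS-Classification}: 65M12, 65M20, 65M55, 65M60, 65L20

\section{Introduction}

Finite element methods (FEM) for wave propagation resolve corners, interfaces and small geometric features by local mesh refinement. In time they are most often combined with the leap-frog (LF) method, which conserves a discrete energy and, after mass-lumping, costs a fixed number of operations per element and step. Its CFL condition, however, ties the time-step $\dt$ to the smallest element. Ideally one would keep both advantages of the LF method and choose $\dt$ by accuracy alone.

Local time-stepping (LTS) goes part of the way. The energy conserving LTS-LF method of Diaz and Grote \cite{DG09} takes $p$ sub-steps inside the refined region, and its multi-level version \cite{DG15} gives each level of refinement its own time-step. Grote, Mehlin and Sauter \cite{GMS18} proved optimal $L^2$ convergence of the second-order, two-level method under a CFL condition which still involves the smallest element. For stabilized variants, convergence under the CFL condition of the coarse mesh was obtained in \cite{GMS21,CH22,CI21}. A loss of $H^1$ accuracy at the interface is discussed in \cite{CI21,GMS24}.

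All these methods obey a local CFL condition: an element of diameter $h_\tau$ is updated at least a multiple of $\dt/h_\tau$ times per global step. On graded meshes this limits the accuracy that can be reached with a given amount of work, whatever the order and the number of levels (Theorem \ref{ThCorner}). Peterseim and Schedensack \cite{PS17} avoid sub-steps by precomputing a reduced space for linear elements, in which the LF method is stable under the coarse CFL condition.

The other known remedies are implicit at least in part. Locally implicit methods \cite{HS16} solve a linear system in the refined region, and the method in \cite{GM24} solves systems on overlapping patches. Recently, higher-order implicit schemes were combined with preconditioners designed for locally refined meshes \cite{HKS26}. It has also long been known that the systems of an implicit scheme need only be solved approximately, by a preconditioned iteration which starts from extrapolated values \cite{Ewing80,BDS85}. This gives nearly optimal work estimates, but sacrifices time reversibility and exact energy conservation.

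To our knowledge, no method so far combines exact energy conservation, freedom from the CFL condition, optimal accuracy and a bounded cost per element and step. The obstacle is twofold. A fixed number of iterations from a zero initial guess leaves a relative error which need not vanish with $\dt$, so that consistency is lost. An extrapolated guess restores consistency but creates parasitic modes. In a conservative scheme nothing damps these modes, and they must be kept on the unit circle uniformly in the mesh, although the preconditioner commutes with neither the mass nor the stiffness matrix.

Here we construct methods with all four properties, for every order $2k$ in time, every polynomial degree and every shape-regular mesh. No mesh hierarchy is assumed. The methods are explicit in the sense that one step is a fixed sequence of sparse matrix-vector products and vector updates, with no linear solve, inner product or stopping criterion. They do not contradict the classical domain of dependence argument, since one step carries information over distances of order $\dt$ even where the mesh is much finer.

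We start from a rational cosine scheme of the kind studied in \cite{BDS79}. Each of its linear solves is replaced by a fixed number of multilevel sweeps, and the initial guesses are supplied by auxiliary oscillators, which are themselves advanced by the LF method. The idea of propagating an initial guess reversibly comes from molecular dynamics and is due to Niklasson, Tymczak and Challacombe \cite{NTC06,NTC07,Nik08}. Its second-order version was analyzed in \cite{LLS14} for a fictitious frequency far above all physical ones. Our main contribution is a stability theorem for arbitrary order and arbitrary stiffness. If each stage is slightly over- or under-relaxed, according to the sign of its weight, the extended system is symmetric with respect to an indefinite form. A definitizing polynomial, a tool from the theory of Krein spaces \cite{Langer82}, then turns that form into a positive conserved energy with bounds independent of the mesh and of $\dt$.

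The remainder is organized as follows. In Section \ref{SecDisc}, we introduce the Galerkin discretization and formulate the extended leap-frog (XLF) method. In Section \ref{SecAna}, we rewrite it as a standard LF scheme with modified mass and stiffness forms, estimate those forms, and deduce stability, energy conservation and optimal error estimates (Theorems \ref{ThStab} and \ref{ThConv}). In Section \ref{SecLoc}, we compare with local time-stepping. We show that at second order the method can be confined to the refined region, and that near corners it attains a complexity which is out of reach for LTS methods. The estimates for the coefficients and for the multilevel sweep are proved in the Appendix.

\section{Galerkin Discretization with Extended Leap-Frog Time-Stepping}\label{SecDisc}

\subsection{The Wave Equation}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{1,2,3\}$, be a bounded polyhedral Lipschitz domain. We fix a conforming simplicial mesh $\mathcal G_0$ of $\Omega$ and a possibly empty union $\Gamma_D$ of its boundary faces, and set $V:=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|=\|\cdot\|_0$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_1$ for the norm of $H^1(\Omega)$. The symmetric bilinear form $a$ is assumed to satisfy
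\begin{equation}\label{wellposed}
c_{\rm coer}\|v\|_1^2\le a(v,v)\le C_{\rm cont}\|v\|_1^2\qquad\forall v\in V,
\end{equation}
and to be local: $a(u,v)=0$ if the supports of $u$ and $v$ meet in a null set. Given $u_0$, $v_0$ and $F(t)\in V'$, we seek $u(t)\in V$ with
\begin{equation}\label{wave}
(\ddot u,v)+a(u,v)=F(v)\quad\forall v\in V,\qquad u(0)=u_0,\quad\dot u(0)=v_0 .
\end{equation}

\begin{example}\label{ExModel}
The equation $u_{tt}-\nabla\cdot(c^2\nabla u)=f$, with homogeneous Dirichlet conditions on $\Gamma_D\neq\emptyset$ and Neumann conditions elsewhere, corresponds to $a(u,v)=(c^2\nabla u,\nabla v)$ and $F(v)=(f,v)$. The wave speed $c$ need only be measurable and lie between two positive constants.
\end{example}

\subsection{Galerkin Finite Element Discretization}

Let $\cT$ be a conforming simplicial mesh of $\Omega$ with $N$ closed elements which resolves $\Gamma_D$. We set $h_\tau:=\operatorname{diam}\tau$, $h:=\max h_\tau$ and $h_{\min}:=\min h_\tau$. The mesh is shape-regular; for $d=1$ this means that neighboring elements have comparable lengths. The ratio $h/h_{\min}$ is arbitrary, and $\cT$ need not be a refinement of $\mathcal G_0$.

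Let $S\subset V$ be the space of continuous piecewise polynomials of degree $m\ge1$ on $\cT$ which vanish on $\Gamma_D$, and let $\Sigma$ be the set of its free Lagrange nodes. We identify $v\in S$ with the vector $\mb v=(v(z))_{z\in\Sigma}$. The mass matrix, stiffness matrix and load vector are given by
\[
\langle\mb{Mu},\mb v\rangle=(u,v),\qquad\langle\mb{Au},\mb v\rangle=a(u,v),\qquad\langle\mb f(t),\mb v\rangle=F(t)(v).
\]
The Ritz projection $R:V\to S$ is defined by $a(Ru,v)=a(u,v)$ for all $v\in S$.

\begin{notation}
By $\langle\cdot,\cdot\rangle$ and $|\cdot|$ we denote the Euclidean scalar product and the Euclidean or spectral norm, and $|\mb v|_{\mb G}^2:=\langle\mb{Gv},\mb v\rangle$. Symmetric matrices are compared as quadratic forms. We write $x\lesssim y$ for $x\le Cy$, and $x\simeq y$ if $x\lesssim y\lesssim x$. Unless stated otherwise, $C$ depends only on $\mathcal G_0$, $\Gamma_D$, the constants in \eqref{wellposed}, the shape regularity, $m$, and the fixed parameters of the scheme. In particular, it is independent of $N$, $h$, $h_{\min}$, $\dt$ and the final time $T$.
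\end{notation}

The only non-standard spatial operation that we need is provided by the following lemma. It is a variant of the BPX and auxiliary space constructions \cite{BPX90,Xu96,GWX16} and is proved in the Appendix.

\begin{lemma}\label{LemML}
For every $0<s\le1$ there is a symmetric matrix $\mb C_s$ with
\[
\mb C_s\simeq(\mb M+s^2\mb A)^{-1}
\]
which can be applied to a vector in $O(N)$ operations, after a set-up of $O(N(1+|\log h_{\min}|))$ operations. Its entry $(z,z')$ vanishes unless $|z-z'|\lesssim s$.

Moreover, let $c_0>0$ be fixed and let $\cT_{\rm f}\subset\cT$ contain all elements with $h_\tau<c_0s$. Then the principal submatrix of $\mb C_s$ for the nodes of $\cT_{\rm f}$ can be applied in $O(\#\cT_{\rm f})$ operations.
\end{lemma}

\subsection{Discrete XLF-Galerkin FE Formulation}\label{SecAlg}

We fix $k\ge1$. Let $0<\dt\le1$ with $T/\dt\in\mathbb N$, let $t_n:=n\dt$, and set
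\[
\mb X:=\dt^2\mb A,\qquad\mb H:=\mb M+\mb X,\qquad Dv(t):=v(t+\dt)-2v(t)+v(t-\dt).
\]
The second difference $D$ acts on sequences in the same way. The source will be sampled on $J:=[-k\dt,T+k\dt]$, and we assume that \eqref{wave} holds on that interval. The indices $i$ and $j$ always run from $1$ to $k$.

\medskip\noindent\textbf{Coefficients.}
Choose $1<\nu_1<\dots<\nu_k<4$ and put $\theta_j:=j\theta$. The weights $c_j$ and $\gamma_i$ solve the Vandermonde systems
\begin{equation}\label{weights}
\sum_jc_j\theta_j^{\,l}=\frac{2}{(2l+2)!},\qquad\sum_i\gamma_i\nu_i^{-l}=\begin{cases}1,&l=0,\\0,&l>0,\end{cases}\qquad 0\le l\le k-1 .
\end{equation}
Thus $\gamma_i=\prod_{l\ne i}\nu_i/(\nu_i-\nu_l)\ne0$. As $\theta\to\infty$, the moments $\sum_jc_jj^l$ tend to $1,0,\dots,0$, and hence $c_j$ tends to $c_j^\infty:=(-1)^{j-1}\binom kj$. We fix $\theta$ such that
\begin{equation}\label{theta}
\theta\ge k+\tfrac12\qquad\text{and}\qquad\sum_j|c_j-c_j^\infty|\le\tfrac12 .
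\end{equation}
In particular, $c_j\neq0$. Let $Y(z)=z-z^2/12+\dots$ be the power series determined by $2\cosh\sqrt{Y(z)}-2=z$. With $[\,\cdot\,]$ denoting truncation after the term $z^k$, we define the polynomials
\begin{equation}\label{polys}
p_j:=\Big[\frac1{1-\theta_jY}\Big],\qquad r_j:=\Big[\frac Y{1-\theta_jY}\Big],\qquad q_{ij}:=\Big[\frac{\nu_i\,r_j}{\nu_i+z}\Big].
\end{equation}

\noindent\textbf{Approximate inverses.}
Let $\mb H_j:=\mb M+\theta_j\mb X$. The underlying implicit scheme is
\[
D\mb u^{(n)}=\sum_jc_j\mb H_j^{-1}\big(\dt^2p_j(D)\mb f(t_n)-\mb{Xu}^{(n)}\big).
\]
By Lemma \ref{LemML}, a fixed multiple $\mb C$ of $\mb C_{\dt}$ satisfies $(1-\rho)\mb H_j^{-1}\le\mb C\le\mb H_j^{-1}$ for all $j$, with a constant $\rho<1$. Let $\delta\in(0,\frac12]$ be the constant from Lemma \ref{LemForms} below, which depends only on $k$, $\theta$ and the $\nu_i$. We choose $n_*$ with $(1-\rho^{n_*})^{-1}\le1+\delta/4$ and set
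\begin{equation}\label{defB}
\mb B_j:=\frac1{1+\frac\delta2\sign c_j}\sum_{l=0}^{n_*-1}(\mb I-\mb{CH}_j)^l\mb C,\qquad\mb E_j:=\mb B_j^{-1}-\mb H_j .
\end{equation}
The sum represents $n_*$ Richardson steps. It is symmetric and equals $(\mb I-(\mb I-\mb{CH}_j)^{n_*})\mb H_j^{-1}$, so that its inverse lies between $\mb H_j$ and $(1+\delta/4)\mb H_j$. Therefore
\begin{equation}\label{signE}
\tfrac\delta4\,\mb H_j\le(\sign c_j)\,\mb E_j\le\delta\,\mb H_j .
\end{equation}

Besides the coefficient vector $\mb u^{(n)}$ of the approximation $u_S^{(n)}$ to $u(t_n)$, the method advances $k^2$ auxiliary vectors $\mb w_{ij}^{(n)}$.

\begin{algorithm}\label{Alg} XLF Galerkin FE Algorithm (step $n\ge1$)
\begin{enumerate}
\item Compute the predictors $\mb g_j=\sum_i\gamma_i\mb w_{ij}^{(n)}$.
\item Compute the stages
\[
\mb y_j=\mb g_j+\mb B_j\big(\dt^2p_j(D)\mb f(t_n)-\mb{Xu}^{(n)}-\mb H_j\mb g_j\big).
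\]
\item Compute $\mb w_{ij}^{(n+1)}=2\mb w_{ij}^{(n)}-\mb w_{ij}^{(n-1)}+\nu_i\big(\mb y_j-\mb w_{ij}^{(n)}\big)$.
\item Compute $\mb u^{(n+1)}=2\mb u^{(n)}-\mb u^{(n-1)}+\sum_jc_j\mb y_j$.
\end{enumerate}
\end{algorithm}

Since $n_*$ is a constant, one step costs $O(N)$ operations once the load vectors are given, and it couples only nodes at distance $\lesssim\dt+h$. The mass matrix enters only through products $\mb{Mv}$.

\medskip\noindent\textbf{Starting values.}
The derivatives $\partial_t^lu(0)$, $0\le l\le2k$, are determined by the data through \eqref{wave}. Richardson's iteration with a multiple of $\mb C_1\simeq\mb A^{-1}$ yields $\tilde u_l\in S$ with $\|\tilde u_l-R\partial_t^lu(0)\|_1\le\dt^{2k+1}\|\partial_t^lu(0)\|_1$ at a one-time cost of $O(N(1+|\log\dt|))$. With $\tilde u(t):=\sum_{l=0}^{2k}\tilde u_lt^l/l!$ we set
\begin{equation}\label{start}
u_S^{(n)}:=\tilde u(t_n),\qquad w_{ij}^{(n)}:=q_{ij}(D)\tilde u(t_n),\qquad n=0,1 .
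\end{equation}
By Taylor's theorem,
\begin{equation}\label{starterr}
\|\tilde u(t)-Ru(t)\|_1\lesssim\dt^{2k+1}\|u\|_{W^{2k+1,\infty}(J;V)},\qquad t_{-k}\le t\le t_{k+1}.
\end{equation}

\section{Stability and Convergence Analysis}\label{SecAna}

\subsection{Estimates of the Bilinear Forms}\label{SecForms}

The stability analysis is algebraic. It applies to any symmetric positive definite matrices $\mb M$, $\mb H_j$, $\mb B_j$ and any symmetric positive semi-definite $\mb A$, provided that the following two conditions hold. First, there are constants $\Lambda\ge1$ and $0<\mu<\nu_1$ such that
\begin{equation}\label{A1}
\Lambda^{-1}\mb H\le\mb H_j\le\Lambda\mb H,\qquad\Phi:=\sum_jc_j\mb H_j^{-1}\ge\Lambda^{-1}\mb H^{-1},\qquad\mb X\le\mu\,\Phi^{-1}.
\end{equation}
Second, the matrices $\mb E_j=\mb B_j^{-1}-\mb H_j$ satisfy
\begin{equation}\label{A2}
0\le(\sign c_j)\,\mb E_j\le\delta\,\mb H_j,\qquad\delta\le\tfrac12 .
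\end{equation}
No two of these matrices need commute. For Algorithm \ref{Alg}, condition \eqref{A1} holds with $\mu=1$ and $\Lambda=2k\theta$ by Lemma \ref{LemCoef} (Appendix), and \eqref{A2} follows from \eqref{signE}. Up to and including Theorem \ref{ThStab}, all constants depend only on $k$, $c_j$, $\nu_i$, $\mu$ and $\Lambda$.

To treat sources and truncation errors at once, we consider the recursion
\begin{equation}\label{pert}
\begin{aligned}
\mb y_j&=\mb g_j+\mb B_j(\mb b_j-\mb{Xu}-\mb H_j\mb g_j),&\qquad\mb g_j&=\textstyle\sum_i\gamma_i\mb w_{ij},\\
D\mb u&=\textstyle\sum_jc_j\mb y_j+\mb d_0,&D\mb w_{ij}&=\nu_i(\mb y_j-\mb w_{ij})+\mb d_{ij},
\end{aligned}
\end{equation}
where the time index $n\geq 1$ is omitted. The data are measured by
\[
\mathcal R^{(n)}:=\sum_j|\mb b_j^{(n)}|_{\mb H^{-1}}+|\mb d_0^{(n)}|_{\mb H}+\sum_{i,j}|\mb d_{ij}^{(n)}|_{\mb H}.
\]

We first rewrite \eqref{pert} as a single LF scheme. Owing to the sign condition in \eqref{A2}, we may define
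\[
\mb W_j:=(c_j\mb E_j)^{1/2},\qquad\alpha_i:=|\gamma_i/\nu_i|^{1/2},\qquad\sigma_i:=-\sign\gamma_i ,
\]
so that $\sigma_i\alpha_i^2\nu_i=-\gamma_i$. We use block vectors $Z=(Z_0,(Z_{ij}))$ with $1+k^2$ blocks in $\mathbb R^\Sigma$ and collect the unknowns in
\[
U:=\big(\mb H^{1/2}\mb u,\ (\alpha_i\mb W_j\mb w_{ij})\big).
\]
With $\hat{\mb X}:=\mb H^{-1/2}\mb{XH}^{-1/2}$ and $\hat\Phi:=\mb H^{1/2}\Phi\mb H^{1/2}$, we introduce the block diagonal matrices
\[
\mf S:=\diag(\hat{\mb X}^{1/2},(\mb I)),\quad\mf J:=\diag(\mb I,(\sigma_i\mb I)),\quad\mf K:=\mf{SJS},\quad\mf Q_0:=\diag(\hat\Phi,(\sigma_i\nu_i\mb I)).
\]
Note that $|\mf S|,|\mf K|\le1$ and that $|\mf Q_0|+|\mf Q_0^{-1}|\lesssim1$ by \eqref{A1}. Finally, let
\[
\mb L_jZ:=\mb H^{1/2}Z_0+c_j^{-1}\mb W_j\sum_i\alpha_i\nu_iZ_{ij},\qquad
\mf Q:=\diag(0,(\sigma_i\nu_i\mb I))+\sum_jc_j\mb L_j^\intercal\mb B_j\mb L_j .
\]

\begin{lemma}\label{LemLF}
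Let \eqref{A1} and \eqref{A2} hold. Then $\mf Q$ is symmetric, $|\mf Q-\mf Q_0|\lesssim\sqrt\delta$, and every solution of \eqref{pert} satisfies
\begin{equation}\label{LFform}
DU^{(n)}+\mf{QK}\,U^{(n)}=G^{(n)}\qquad\text{with}\quad|G^{(n)}|\lesssim\mathcal R^{(n)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\mf KU=(\mb H^{-1/2}\mb{Xu},(\sigma_i\alpha_i\mb W_j\mb w_{ij}))$, and therefore $\mb L_j\mf KU=\mb{Xu}-\mb E_j\mb g_j$. The first equation in \eqref{pert} thus reads
\[
\mb y_j=\mb B_j(\mb b_j-\mb{Xu}+\mb E_j\mb g_j)=\mb B_j(\mb b_j-\mb L_j\mf KU).
\]
The vector $c_j\mb L_j^\intercal\mb y_j$ has the block $c_j\mb H^{1/2}\mb y_j$ in position $0$, the blocks $\alpha_i\nu_i\mb W_j\mb y_j$ in the positions $(i,j)$, and zeros elsewhere. Hence the second line of \eqref{pert} gives
\[
DU=\sum_jc_j\mb L_j^\intercal\mb y_j-\diag(0,(\sigma_i\nu_i\mb I))\,\mf KU+\big(\mb H^{1/2}\mb d_0,(\alpha_i\mb W_j\mb d_{ij})\big).
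\]
This is \eqref{LFform} with $G=\sum_jc_j\mb L_j^\intercal\mb B_j\mb b_j+(\mb H^{1/2}\mb d_0,(\alpha_i\mb W_j\mb d_{ij}))$.

From \eqref{A1} and \eqref{A2} we obtain
\[
|\mb H_j^{1/2}\mb B_j\mb H_j^{1/2}-\mb I|\le2\delta,\qquad|\mb H_j^{-1/2}\mb W_j|^2\le|c_j|\delta,\qquad|\mb H_j^{-1/2}\mb H^{1/2}|^2\le\Lambda,
\]
which yields the bound on $G$. Now write
\[
\mb L_j^\intercal\mb B_j\mb L_j=(\mb H_j^{-1/2}\mb L_j)^\intercal\,(\mb H_j^{1/2}\mb B_j\mb H_j^{1/2})\,(\mb H_j^{-1/2}\mb L_j).
\]
If we replace the middle factor by $\mb I$ and $\mb W_j$ by $0$, this product changes by $O(\sqrt\delta)$ and $\mf Q$ turns into $\mf Q_0$.
\end{proof}

Both $\mf Q$ and $\mf K$ are in general indefinite, so that \eqref{LFform} does not yet imply stability. However, the blocks of $\mf Q_0\mf K$ which carry different signs have disjoint spectra. To exploit this, we fix a real polynomial $P$ with
\[
P(0)=1,\qquad P>0\ \text{ on }[0,\mu],\qquad\sigma_iP(\nu_i)>0\ \text{ for all }i .
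\]
It suffices to place one simple zero in each gap of $\mu<\nu_1<\dots<\nu_k$ across which the sign must change. The modified mass and stiffness matrices are
\begin{equation}\label{defMA}
\mf M:=\mf Q^{-1}P(\mf{QK}),\qquad\mf A:=\mf{MQK}=\mf K\,P(\mf{QK}).
\end{equation}
They serve only for the analysis and are never computed.

\begin{lemma}\label{LemForms}
There is a constant $\delta\in(0,\frac12]$, depending only on $k$, $c_j$, $\nu_i$, $\mu$ and $\Lambda$, such that \eqref{A1} and \eqref{A2} imply the following. The matrix $\mf Q$ is invertible with $|\mf Q^{-1}|\lesssim1$, the matrices $\mf M$ and $\mf A$ are symmetric, and
\[
\mf M\simeq\mb I,\qquad4\mf M-\mf A\simeq\mb I,\qquad\mf A\simeq\mf S^2 .
\]
\end{lemma}

\begin{proof}
For small $\delta$, the bound on $\mf Q^{-1}$ follows from Lemma \ref{LemLF}.

\textbf{a) Symmetry.} The matrices $\mf M$ and $\mf A$ are linear combinations of the symmetric matrices $\mf Q^{-1}$ and $\mf K(\mf{QK})^l$, $l\ge0$. Since $\mf K(\mf{QK})^l=\mf{SJ}(\mf{SQSJ})^l\mf S$, we also have
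\begin{equation}\label{factor}
\mf A=\mf S\,\mf G\,\mf S\qquad\text{with the symmetric matrix}\quad\mf G:=\mf J\,P(\mf{SQSJ}).
\end{equation}
It therefore suffices to show that $\mf M$, $4\mf M-\mf A$ and $\mf G$ are $\simeq\mb I$.

\textbf{b) The unperturbed case.} With $\mf Q_0$ in place of $\mf Q$, these three matrices are block diagonal. Let $\mb Z:=\hat\Phi^{1/2}\hat{\mb X}\hat\Phi^{1/2}$. Their blocks in position $0$ are
\[
\hat\Phi^{-1/2}P(\mb Z)\hat\Phi^{-1/2},\qquad\hat\Phi^{-1/2}(4\mb I-\mb Z)P(\mb Z)\hat\Phi^{-1/2},\qquad P(\hat{\mb X}^{1/2}\hat\Phi\hat{\mb X}^{1/2}),
\]
and their blocks in position $(i,j)$ are the identity times
\[
\frac{\sigma_iP(\nu_i)}{\nu_i},\qquad\frac{(4-\nu_i)\,\sigma_iP(\nu_i)}{\nu_i},\qquad\sigma_iP(\nu_i).
\]
The symmetric matrices $\mb Z$ and $\hat{\mb X}^{1/2}\hat\Phi\hat{\mb X}^{1/2}$ have the same spectrum. By \eqref{A1}, it lies in $[0,\mu]$, and $\hat\Phi\simeq\mb I$. By the choice of $P$, all blocks are $\simeq\mb I$.

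\textbf{c) Perturbation.} Each of the three matrices is a fixed polynomial in $\mf Q$, $\mf Q^{-1}$, $\mf S$ and $\mf J$, and these factors are uniformly bounded. By Lemma \ref{LemLF}, it differs from its unperturbed counterpart by at most $C\sqrt\delta$ in the spectral norm. For small $\delta$ this is less than half the lower bound from b).
\end{proof}

The factorization \eqref{factor} is essential. The smallest eigenvalue of $\mf S^2$ is typically of order $\dt^2$, so that a perturbation argument applied to $\mf A$ itself would force $\delta$ to vanish with $\dt$.

\subsection{Error Equation and Estimates}

\subsubsection{Stability}

We write $v_S^{(n+1/2)}:=(u_S^{(n+1)}-u_S^{(n)})/\dt$ and
\[
\dot U^{(n+1/2)}:=\frac{U^{(n+1)}-U^{(n)}}{\dt},\qquad\bar U^{(n+1/2)}:=\frac{U^{(n+1)}+U^{(n)}}2 ,
\]
and define the discrete energy by
\[
\cE^{(n+1/2)}:=\frac12\big\langle\mf M\dot U^{(n+1/2)},\dot U^{(n+1/2)}\big\rangle+\frac1{2\dt^2}\big\langle\mf AU^{(n)},U^{(n+1)}\big\rangle .
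\]

\begin{theorem}[Stability]\label{ThStab}
Let \eqref{A1} and \eqref{A2} hold with $\delta$ as in Lemma \ref{LemForms}. Then every solution of \eqref{pert} satisfies
\begin{equation}\label{equiv}
\cE^{(n+1/2)}\simeq|\mb v^{(n+1/2)}|_{\mb M}^2+\sum_{l=n}^{n+1}\Big(|\mb u^{(l)}|_{\mb A}^2+\dt^{-2}\sum_{i,j}|\mb W_j\mb w_{ij}^{(l)}|^2\Big)
\end{equation}
and
\begin{equation}\label{stab}
\sqrt{\cE^{(n+1/2)}}\le\sqrt{\cE^{(1/2)}}+\frac C{\dt}\sum_{l=1}^n\mathcal R^{(l)} .
\end{equation}
For vanishing data, $\cE^{(n+1/2)}$ is independent of $n$. In particular, Algorithm \ref{Alg} is stable without any CFL condition, and it conserves $\cE$ exactly if $F=0$.
\end{theorem}

\begin{proof}
We omit the index $n+1/2$. Since $\mf A$ is symmetric,
\begin{equation}\label{Esplit}
2\cE=\big\langle(\mf M-\tfrac14\mf A)\dot U,\dot U\big\rangle+\dt^{-2}\langle\mf A\bar U,\bar U\rangle\simeq|\dot U|^2+\dt^{-2}|\mf S\bar U|^2
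\end{equation}
by Lemma \ref{LemForms}. From $\mb H=\mb M+\mb X$ we get $|\dot U|^2=|\mb v|_{\mb M}^2+|\mf S\dot U|^2$. Hence
\begin{equation}\label{Eequiv}
\cE\simeq|\mb v|_{\mb M}^2+\dt^{-2}\big(|\mf SU^{(n)}|^2+|\mf SU^{(n+1)}|^2\big).
\end{equation}
This is \eqref{equiv}, because $|\mf SU|^2=\dt^2|\mb u|_{\mb A}^2+\sum_{i,j}\alpha_i^2|\mb W_j\mb w_{ij}|^2$.

Multiplying \eqref{LFform} by $\mf M$ gives $\mf MDU^{(n)}+\mf AU^{(n)}=\mf MG^{(n)}$. We test with $U^{(n+1)}-U^{(n-1)}$ and obtain
\[
\cE^{(n+1/2)}-\cE^{(n-1/2)}=\frac1{2\dt}\big\langle\mf MG^{(n)},\dot U^{(n+1/2)}+\dot U^{(n-1/2)}\big\rangle .
\]
The right-hand side vanishes with the data. By \eqref{Esplit}, it is at most $C\dt^{-1}\mathcal R^{(n)}\big(\sqrt{\cE^{(n+1/2)}}+\sqrt{\cE^{(n-1/2)}}\big)$. Dividing by the last factor and summing over $n$ proves \eqref{stab}.
\end{proof}

For Algorithm \ref{Alg} we have $|\mb W_j\mb w|\simeq|\mb w|_{\mb H}$ by \eqref{signE}, so that the energy also controls the auxiliary vectors. For $F=0$ the algorithm is, after a linear change of variables, the classical LF method for a positive definite quadratic Hamiltonian. It is thus time-reversible and symplectic. Next we show that $\cE$ stays close to the physical energy, which therefore does not drift.

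\begin{corollary}
Consider Algorithm \ref{Alg} with $F=0$. The difference quotients of its solution also solve the scheme; let $\cE'$ be their conserved energy. Then, for all $n\ge1$ and with $\bar u:=(u_S^{(n)}+u_S^{(n+1)})/2$,
\[
\Big|\tfrac12\|v_S^{(n+1/2)}\|^2+\tfrac12a(\bar u,\bar u)-\cE\Big|\lesssim\dt\,(\cE+\cE').
\]
\end{corollary}

\begin{proof}
We apply \eqref{Esplit} and \eqref{Eequiv} to both solutions and find
\[
|\dot U|^2\lesssim\cE,\qquad|\mf S\dot U|^2\lesssim\dt^2\cE',\qquad|\mf KU^{(n)}|^2=|\mf Q^{-1}DU^{(n)}|^2\lesssim\dt^4\cE' .
\]
Since $P(0)=1$, we have $\mf M-\frac14\mf A-\mf Q^{-1}=\mf{SB}_1\mf S$ and $\mf A-\mf K=\mf{KB}_2\mf K$ with $|\mf B_1|+|\mf B_2|\lesssim1$. Moreover, $|\dot U_{ij}|\le|\mf S\dot U|$ and $|\bar U_{ij}|\le|\mf K\bar U|$. Hence \eqref{Esplit} gives
\[
2\cE=\big\langle(\mf Q^{-1})_{00}\dot U_0,\dot U_0\big\rangle+a(\bar u,\bar u)+O\big(\dt(\cE+\cE')\big).
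\]
To identify $(\mf Q^{-1})_{00}$, let $\mf QZ=(\xi,0)$ and $\mb y_j:=\mb B_j\mb L_jZ$. The rows $(i,j)$ give $Z_{ij}=-\sigma_i\alpha_i\mb W_j\mb y_j$. As $\sum_i\gamma_i=1$, it follows that $\mb L_jZ=\mb H^{1/2}Z_0+\mb E_j\mb y_j$, that is, $\mb H_j\mb y_j=\mb H^{1/2}Z_0$. Row $0$ then gives $\xi=\hat\Phi Z_0$. The first term above is therefore $\langle\Phi^{-1}\mb v,\mb v\rangle$. By Lemma \ref{LemCoef}, it differs from $|\mb v|^2_{\mb M}$ by $O(|\mb v|_{\mb X}^2)$, and $|\mb v|_{\mb X}\le|\mf S\dot U|$.
\end{proof}

\begin{remark}
We have not optimized $\theta$ and $\delta$, and our constants deteriorate as $k$ grows. For $k=1$, however, a modest preconditioner suffices. Let $F=0$, $\nu=\nu_1$ and $\mb H_1\le\mb B_1^{-1}\le\kappa\mb H_1$. Then $\mb z:=\mb u-\mb w_{11}/\nu$ satisfies $D\mb z=\mb w_{11}$ and
\[
\mb B_1^{-1}D^2\mb z+(\nu\mb H_1+\mb X)D\mb z+\nu\mb{Xz}=0 .
\]
As $0<\mb X\le\mb H_1/\theta$, the pencil $x^2\mb B_1^{-1}-x(\nu\mb H_1+\mb X)+\nu\mb X$ is positive definite at $x=0$ and $x=4$. It is negative definite at $x=(\nu+1/\theta)/(2\kappa)$ if $4\kappa\nu\theta<(1+\nu\theta)^2$. In that case it is overdamped \cite{Duffin55}, its eigenvalues are semisimple and lie in $(0,4)$, and all solutions are bounded. For $\theta=3/2$ and $\nu=3$ the value $\kappa=5/3$ is admissible, which corresponds to a single symmetric V-cycle with contraction number $0.4$.
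\end{remark}

\subsubsection{Error Estimates}

As in \cite{Dupont73}, we compare the numerical solution directly with the Ritz projection of $u$. No spatial regularity beyond $H^1$ is assumed, and the estimate therefore covers singular solutions.

\begin{theorem}\label{ThConv}
Let $k,m\ge1$, let $\cT$ be any shape-regular mesh, and let $0<\dt\le1$. Assume that the solution of \eqref{wave} satisfies
\[
\mathcal M(u):=\|u\|_{W^{2k+1,\infty}(J;V)}+\|\partial_t^{2k+2}u\|_{L^\infty(J;L^2(\Omega))}<\infty,
\]
and set $\eta:=u-Ru$. Then Algorithm \ref{Alg} with the starting values \eqref{start} needs $O(N)$ operations per step, and for $0\le t_n\le T$ and $l\in\{0,1\}$,
\[
\|u(t_n)-u_S^{(n)}\|_l\le\|\eta(t_n)\|_l+C\,T\|\ddot\eta\|_{L^\infty(J;L^2(\Omega))}+C(1+T)\dt^{2k}\mathcal M(u).
\]
The constant $C$ and the constant in the operation count are independent of $n$, $\dt$, $h$, $h_{\min}$, $T$ and $u$.
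\end{theorem}

\begin{proof}
We insert the reference values
\[
u^*:=Ru,\qquad y_j^*:=r_j(D)Ru,\qquad w_{ij}^*:=q_{ij}(D)Ru,
\]
taken at $t_n$, into \eqref{pert}. By \eqref{ident} in Lemma \ref{LemCoef}, the predictors are exact, $g_j^*=y_j^*$, and
\[
d_0=0,\qquad d_{ij}=\beta_{ij}D^{k+1}Ru .
\]
The stage equations hold with $\mb b_j^*:=\mb H_j\mb y_j^*+\mb{Xu}^*$. The difference between the reference values and the numerical solution thus solves \eqref{pert} with these $d_0$, $d_{ij}$ and with $\mb b_j:=\mb b_j^*-\dt^2p_j(D)\mb f$. Using $1+\theta_jr_j=p_j$, the definition of $R$ and \eqref{wave}, we find for $v\in S$
\begin{align*}
\langle\mb b_j,\mb v\rangle&=(r_j(D)Ru,v)+\dt^2p_j(D)\big(a(u,v)-F(v)\big)\\
&=\big(r_j(D)u-\dt^2p_j(D)\ddot u-r_j(D)\eta,\ v\big).
\end{align*}
Let $\mathcal N:=\|\ddot\eta\|_{L^\infty(J;L^2(\Omega))}$, so that $\|D\eta\|\le\dt^2\mathcal N$. Since $\mb H\ge\mb M$ and $r_j(0)=0$, the estimate \eqref{taylor} gives
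\[
|\mb b_j|_{\mb H^{-1}}\lesssim\dt^{2k+2}\mathcal M(u)+\dt^2\mathcal N .
\]
Since $R$ is bounded in $V$, we also have
\[
|\mb d_{ij}|_{\mb H}\lesssim\|D^{k+1}u\|+\|D^{k+1}\eta\|+\dt\,\|D^{k+1}u\|_1\lesssim\dt^{2k+2}\mathcal M(u)+\dt^2\mathcal N .
\]
For $1\le n<T/\dt$, all times involved lie in $J$.

Now let $\cE$ denote the energy of the error. By \eqref{start} and \eqref{starterr}, all components of the error at $n=0,1$ have $H^1$ norm $\lesssim\dt^{2k+1}\mathcal M(u)$. Hence $\sqrt{\cE^{(1/2)}}\lesssim\dt^{2k}\mathcal M(u)$ by \eqref{equiv}, and \eqref{stab} yields
\[
\sqrt{\cE^{(n+1/2)}}\lesssim T\mathcal N+(1+T)\dt^{2k}\mathcal M(u),\qquad0\le n<T/\dt .
\]
By \eqref{equiv} and \eqref{wellposed}, the left-hand side controls $\|Ru-u_S\|_1$ at $t_n$ and $t_{n+1}$. Adding $\eta$ completes the proof.
\end{proof}

For $u\in W^{2,\infty}(J;H^{m+1}(\Omega))$, the standard bounds for $\eta$ give the rate $h^m+\dt^{2k}$ in $H^1(\Omega)$. If the elliptic problem is $H^2$-regular, they also give $h^{m+1}+\dt^{2k}$ in $L^2(\Omega)$. Nonzero sources cause no order reduction.

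\section{Comparison with Local Time-Stepping}\label{SecLoc}

\subsection{Restriction to the Refined Region}

An attractive feature of LTS methods is that they leave the LF method unchanged in the coarse part of the mesh. At second order the XLF method can be localized in the same way.

We consider Example \ref{ExModel} with $k=m=1$, so that $c_1=\gamma_1=1$, and let constants depend on the bounds for the wave speed. Let $a_\tau$ be the contribution of $\tau$ to $a$, and let $(u,v)_\tau:=\frac{|\tau|}{d+1}\sum_zu(z)v(z)$, where $z$ runs over the vertices of $\tau$. In this subsection $\mb M$ is the diagonal matrix of $(\cdot,\cdot)_{\cT}:=\sum_\tau(\cdot,\cdot)_\tau$. It is equivalent to the consistent mass matrix, and (cf.\ \cite[Ch.~15]{Thomee06})
\begin{equation}\label{lump}
|(w,v)-(w,v)_{\cT}|\lesssim h^2\|\nabla w\|\,\|\nabla v\|\qquad\forall w,v\in S .
\end{equation}
We fix $1\le\mu<\nu_1<4$ and split $\cT$ into a coarse part $\cT_{\rm c}$ and a fine part $\cT_{\rm f}$. The only requirement is that
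\begin{equation}\label{CFLc}
\dt^2a_\tau(v,v)\le\mu\,(v,v)_\tau\qquad\text{for all affine }v\text{ and all }\tau\in\cT_{\rm c}.
\end{equation}
This is the element-wise CFL condition of the LF method, and $\mu$ may be arbitrarily close to its limit $4$.

Let $a_{\rm f}:=\sum_{\tau\in\cT_{\rm f}}a_\tau$ have the matrix $\mb A_{\rm f}$, and set $\mb H_1:=\mb M+\dt^2\mb A_{\rm f}$. By \eqref{CFLc}, we have $\mb X\le\mu\mb H_1$ and $\mb H_1\le\mb H\le(1+\mu)\mb H_1$, so that \eqref{A1} holds. The matrix $\mb H_1$ is block diagonal with respect to the nodes of $\cT_{\rm f}$ and the remaining nodes. The inverse of its fine block is therefore equivalent to the fine block of $\mb C_{\dt}$. We define $\mb B_1$ by \eqref{defB} on the fine block and as $\mb M^{-1}$ on the other one. Then \eqref{A2} holds as well.

\begin{theorem}\label{ThLocal}
Apply Algorithm \ref{Alg} and \eqref{start} with these matrices and with $\mb f(t_n)$ in place of $p_1(D)\mb f(t_n)$. At all nodes outside $\cT_{\rm f}$ the scheme is the standard LF method, and one step costs one LF step plus $O(\#\cT_{\rm f})$ operations. Theorem \ref{ThStab} applies, and for $0\le t_n\le T$ and $l\in\{0,1\}$,
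\[
\|u(t_n)-u_S^{(n)}\|_l\le\|\eta(t_n)\|_l+CT\|\ddot\eta\|_{L^\infty(J;L^2(\Omega))}+C(1+T)(h^2+\dt^2)\|u\|_{W^{4,\infty}(J;V)} .
\]
All constants are independent of the sizes of the elements in $\cT_{\rm f}$.
\end{theorem}

\begin{proof}
Outside $\cT_{\rm f}$ the predictor cancels in Step 2, which leaves $\mb y_1=\dt^2\mb M^{-1}(\mb f-\mb{Au})$. There $\mb w_{11}$ need not be stored. Testing \eqref{CFLc} with an affine function which vanishes at one vertex shows that $h_\tau\gtrsim\dt$ on $\cT_{\rm c}$. The operation count thus follows from the second part of Lemma \ref{LemML}.

For the error estimate, let $\mathcal M:=\|u\|_{W^{4,\infty}(J;V)}$ and define $\zeta(t)\in S$ by
\[
a(\zeta,v)=(R\ddot u,v)-(R\ddot u,v)_{\cT}-\dt^2a_{\rm f}(R\ddot u,v)\qquad\forall v\in S .
\]
By \eqref{lump}, $\|\zeta\|_{W^{2,\infty}(J;V)}\lesssim(h^2+\dt^2)\mathcal M$. We take the reference values $u^*:=Ru+\zeta$ and $y_1^*:=w_{11}^*:=\dt^2R\ddot u$. As in the proof of Theorem \ref{ThConv}, the error solves \eqref{pert}, now with
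\[
\langle\mb b_1,\mb v\rangle=-\dt^2(\ddot\eta,v),\qquad d_0=R(Du-\dt^2\ddot u)+D\zeta,\qquad d_{11}=\dt^2DR\ddot u .
\]
Hence $\mathcal R^{(n)}\lesssim\dt^2\big(\|\ddot\eta(t_n)\|+(h^2+\dt^2)\mathcal M\big)$. Since $q_{11}(z)=z$, the bounds \eqref{starterr} and \eqref{equiv} show that the initial error satisfies $\sqrt{\cE^{(1/2)}}\lesssim(h^2+\dt^2)\mathcal M$. The assertion follows from \eqref{stab}.
\end{proof}

The corresponding cost of the LTS-LF method is one LF step plus a multiple of $p\,\#\cT_{\rm f}$ operations, where $p\simeq\dt/h_{\min}$. Theorem \ref{ThLocal} removes the factor $p$.

\subsection{Corner Singularities}

Let $\Omega\subset\mathbb R^2$ be a polygon with largest interior angle $\omega\in(\pi,2\pi)$, and let $\lambda:=\pi/\omega$. We take $V=H_0^1(\Omega)$, $a(u,v)=(\nabla u,\nabla v)$ and $F=0$, and denote by $r$ the distance to the nearest vertex of $\Omega$. We consider solutions $u\in C^\infty(\mathbb R;V)$ which satisfy, locally uniformly in time,
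\begin{equation}\label{weighted}
|\nabla^lu|+|\nabla^l\ddot u|\le C\,r^{\lambda-l},\qquad0\le l\le m+1 .
\end{equation}
Every finite sum of eigenmodes has this property, as the Fourier--Bessel expansions at the vertices show. For the regularity of more general solutions, see \cite{MS15}. In this subsection, constants may depend on $u$ and $T$. We say that a method reaches the accuracy $\varepsilon$ if $\|u(t_n)-u_S^{(n)}\|_1\le\varepsilon$ for $0\le t_n\le T$.

\begin{theorem}\label{ThCorner}
Let $k,m\ge1$ and let $\varepsilon>0$ be sufficiently small.
\begin{enumerate}
\item[(a)] For every such solution, Algorithm \ref{Alg} on a suitable graded mesh reaches the accuracy $\varepsilon$ with $O(\varepsilon^{-2/m-1/(2k)})$ operations.
\item[(b)] Let $u=\cos(\kappa t)\psi$, where $\psi$ is the first Dirichlet eigenfunction and $\kappa^2$ its eigenvalue. Consider any method with elements of degree $m$ on a shape-regular mesh which spends $\gtrsim T/h_\tau$ operations on each element $\tau$. If it reaches the accuracy $\varepsilon$, then it needs $\gtrsim\varepsilon^{-\omega/\pi}$ operations.
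\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $0<\beta<\lambda/m$. We use the standard shape-regular graded meshes \cite{BKP79}, for which $h_\tau\simeq h^{1/\beta}$ if $\tau$ contains a vertex of $\Omega$, $h_\tau\simeq hr^{1-\beta}$ on all other elements, and $N\simeq h^{-2}$. We estimate the nodal interpolation error by \eqref{weighted}. On an element at a vertex, both $u$ and its interpolant have $H^1$ norm $\lesssim h_\tau^\lambda$, and the same holds for $\ddot u$. Hence
\[
\|\eta\|_1^2+\|\ddot\eta\|_1^2\lesssim h^{2\lambda/\beta}+h^{2m}\int_\Omega r^{2(\lambda-m\beta)-2}\,dx\lesssim h^{2m}.
\]
By Theorem \ref{ThConv}, it suffices to take $h\simeq\varepsilon^{1/m}$ and $\dt\simeq\varepsilon^{1/(2k)}$. The time-stepping then costs $O(N/\dt)$ operations, while the set-up and the starting values cost $O(N|\log\varepsilon|)$.

(b) In polar coordinates $(r,\varphi)$ at the corner with angle $\omega$, the Fourier--Bessel expansion gives $\psi=a_1r^\lambda\sin\lambda\varphi+\tilde\psi$ with $|\nabla\tilde\psi|\lesssim r^{2\lambda-1}$. Here $a_1\ne0$, because $\psi$ does not change sign.

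By shape regularity, an element $\tau$ at this corner contains a sector with apex at the corner, a fixed opening angle and a radius $\simeq h_\tau$. Since $\lambda\notin\mathbb N$, the distance of $r^\lambda\sin\lambda\varphi$ to the polynomials of degree $m$, measured in the $H^1$ seminorm on such a sector of radius $1$, is positive. It depends continuously on the direction of the sector and is thus bounded from below. By scaling, it is $\gtrsim\varrho^\lambda$ for the radius $\varrho$, whereas $\tilde\psi$ contributes only $O(\varrho^{2\lambda})$. At $t=0$ we conclude that $\varepsilon\gtrsim\min\{h_\tau,\varrho_0\}^\lambda$ with a fixed $\varrho_0>0$. Hence $h_\tau\lesssim\varepsilon^{1/\lambda}$, and this element alone requires $\gtrsim\varepsilon^{-1/\lambda}$ operations.
\end{proof}

Part (b) covers every LTS method which obeys a local CFL condition, regardless of its order and its number of levels. On the L-shaped domain, no such method needs fewer than a multiple of $\varepsilon^{-3/2}$ operations. The fourth-order XLF method needs $O(\varepsilon^{-5/4})$ operations for $m=2$ and $O(\varepsilon^{-3/4})$ for $m=4$, and the exponent tends to zero as $k$ and $m$ grow. These statements are asymptotic. The mesh ratio at which the XLF method becomes faster in practice remains to be determined by experiments.

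\appendix

\section{Some Auxiliary Estimates}

\begin{lemma}\label{LemCoef}
Let the coefficients be as in \eqref{weights}--\eqref{polys} and let $\mb H_j=\mb M+\theta_j\mb X$. Then \eqref{A1} holds with $\mu=1$ and $\Lambda=2k\theta$, and $\pm(\Phi^{-1}-\mb M)\lesssim\mb X$. Moreover, $r_j(0)=0$, $p_j=1+\theta_jr_j$, and there are constants $\beta_{ij}$ such that
\begin{equation}\label{ident}
\sum_jc_jr_j=z,\qquad\sum_i\gamma_iq_{ij}=r_j,\qquad(z+\nu_i)q_{ij}-\nu_ir_j=\beta_{ij}z^{k+1}.
\end{equation}
Finally, for $u\in W^{2k+2,\infty}(J;L^2(\Omega))$ and $0\le t\le T$,
\begin{equation}\label{taylor}
\|r_j(D)u(t)-\dt^2p_j(D)\ddot u(t)\|\lesssim\dt^{2k+2}\|\partial_t^{2k+2}u\|_{L^\infty(J;L^2(\Omega))}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi=\chi(\mb M^{-1}\mb X)\mb M^{-1}$ with $\chi(x):=\sum_jc_j/(1+j\theta x)$. Partial fractions give
\[
\sum_j\frac{c_j^\infty}{1+jy}=1-\prod_j\Big(1-\frac1{1+jy}\Big),
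\]
and for $y\ge0$ the right-hand side lies between $1/(1+y)$ and $k/(1+y)$. With \eqref{theta} we obtain
\[
\frac1{2(1+\theta x)}\le\chi(x)\le\frac{k+1/2}{1+\theta x},\qquad x\ge0 .
\]
Thus $x\chi(x)\le1$ and $\chi(x)\ge1/(2\theta(1+x))$. Since $\chi(0)=1$, we also get $|1/\chi(x)-1|\lesssim x$. Together with $\mb H\le\mb H_j\le k\theta\mb H$, the matrix inequalities follow by diagonalizing $\mb M$ and $\mb X$ simultaneously.

The relations $r_j(0)=0$ and $p_j=1+\theta_jr_j$ are immediate from \eqref{polys}. Modulo $z^{k+1}$, \eqref{weights} gives
\[
\sum_jc_jr_j\equiv\sum_{l=0}^{k-1}\frac{2\,Y^{l+1}}{(2l+2)!}\equiv2\cosh\sqrt Y-2=z .
\]
It also gives $\sum_i\gamma_i\nu_i/(\nu_i+z)=1+O(z^k)$, so that $\sum_i\gamma_iq_{ij}\equiv r_j$. Both congruences relate polynomials of degree at most $k$ and are therefore identities. The polynomial $(z+\nu_i)q_{ij}-\nu_ir_j$ has degree at most $k+1$ and vanishes modulo $z^{k+1}$. This proves \eqref{ident}.

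On polynomials in $t$ we have $D=2\cosh(\dt\,\partial_t)-2$, and hence $\dt^2\partial_t^2=Y(D)$. Since $r_j\equiv p_jY$ and $D^{k+1}$ annihilates polynomials of degree $2k+1$, the left-hand side of \eqref{taylor} vanishes for those polynomials. Taylor expansion about $t$ yields \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemML}]
Let $\mathcal G_\ell$ be the $\ell$-th uniform (Freudenthal) refinement of $\mathcal G_0$. Its simplices are uniformly shape-regular and have diameters $\simeq2^{-\ell}$. Let $V_\ell\subset V$ be the space of continuous piecewise affine functions on $\mathcal G_\ell$, with hat functions $\phi_{\ell,x}$ and $L^2$ projection $\Pi_\ell$. We use the classical multilevel norm equivalence \cite{BY93,Oswald94} in the form
\begin{equation}\label{BPX}
\Big\|\sum_\ell v_\ell\Big\|_1^2\lesssim\sum_\ell4^\ell\|v_\ell\|^2,\qquad\sum_{\ell\ge1}4^\ell\|(\Pi_\ell-\Pi_{\ell-1})v\|^2\lesssim\|v\|_1^2
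\end{equation}
for $v_\ell\in V_\ell$ and $v\in V$.

\textbf{a) An auxiliary tree.} Let $\mf h$ be continuous and piecewise affine on $\cT$, with the value $c_*\max\{h_\tau:z\in\tau\}$ at each vertex $z$. By shape regularity, we can fix $c_*>0$ so small that $\mf h\le1$ and that $\mf h$ varies by at most $2^{-\ell-1}$ on every $K\in\mathcal G_\ell$. On each $\tau\in\cT$ we have $\mf h\simeq h_\tau$.

Starting from $\mathcal G_0$, we subdivide $K\in\mathcal G_\ell$ whenever $\min_K\mf h\le2^{-\ell}$. On every simplex of level $\ell$ in the resulting tree we have $\mf h\le3\cdot2^{-\ell}$, and on every leaf also $\mf h>2^{-\ell}$. The number of leaves is therefore $\lesssim\int_\Omega\mf h^{-d}\lesssim N$, and the whole tree is at most twice as large. A leaf and an element of $\cT$ which meet have comparable sizes. Thus each leaf meets a bounded number of elements, and conversely.

Let $\ell_0\ge0$ be given by $2^{-\ell_0}\le s<2^{1-\ell_0}$. We call a hat function $\phi_{\ell,x}$ with $\ell\ge\ell_0$ active if $\mf h(x)\le2^{-\ell}$, and inactive otherwise. On the support of an inactive one, $\mf h>2^{-\ell-1}$. The simplices of $\mathcal G_\ell$ in the support of an active one belong to the tree, because all their ancestors contain $x$. Hence any linear combination $w$ of active hat functions is affine on every leaf.

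Let $\mathcal I$ be the nodal interpolation onto $S$. On each $\tau\in\cT$,
\[
\|\mathcal Iw\|_{L^\infty(\tau)}\lesssim\|w\|_{L^\infty(\tau)},\quad h_\tau^{-1}\|w-\mathcal Iw\|_{L^\infty(\tau)}+\|\nabla\mathcal Iw\|_{L^\infty(\tau)}\lesssim\|\nabla w\|_{L^\infty(\tau)} .
\]
We introduce the norms
\[
\|v\|_*^2:=\|v\|^2+s^2\|\nabla v\|^2,\qquad\|v\|_{\mf h}^2:=\int_\Omega(1+s^2\mf h^{-2})v^2 .
\]
The equivalence of norms for affine functions on the leaves which meet $\tau$, summed over $\tau$, then gives
\begin{equation}\label{interp}
\|\mathcal Iw\|_*+\|w-\mathcal Iw\|_{\mf h}\lesssim\|w\|_* .
\end{equation}

\textbf{b) The matrix.} With $\mb p_{\ell,x}:=(\phi_{\ell,x}(z))_{z\in\Sigma}$ and $d_z:=\mf h(z)^d(1+s^2\mf h(z)^{-2})$, we set
\[
\mb C_s:=\diag(d_z^{-1})+s^{-2}\sum_{\phi_{\ell,x}\ \rm active}2^{(d-2)\ell}\,\mb p_{\ell,x}\mb p_{\ell,x}^\intercal .
\]
The active hat functions have supports of diameter $\lesssim s$, which proves the statement on the entries. For a surjective matrix $\mb T$ one has $\langle(\mb{TT}^\intercal)^{-1}\mb v,\mb v\rangle=\min\{|\xi|^2:\mb T\xi=\mb v\}$. Together with the $L^2$ stability of nodal bases, this gives
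\begin{equation}\label{ASM}
\langle\mb C_s^{-1}\mb v,\mb v\rangle\simeq\min\Big\{\|\tilde v\|_{\mf h}^2+s^2\sum_{\ell\ge\ell_0}4^\ell\|w_\ell\|^2\Big\}.
\end{equation}
The minimum is taken over all splittings $v=\tilde v+\mathcal Iw$ with $\tilde v\in S$ and $w=\sum_\ell w_\ell$, where $w_\ell$ is a combination of active hat functions of level $\ell$. Since $|\mb v|_{\mb M+s^2\mb A}\simeq\|v\|_*$, we must show that the minimum is $\simeq\|v\|_*^2$.

\textbf{c) Norm equivalence.} For any such splitting, \eqref{BPX}, the Cauchy--Schwarz inequality and $\sum_{\ell\ge\ell_0}4^{-\ell}\lesssim s^2$ give
\begin{equation}\label{wbound}
\|w\|_*^2\lesssim s^2\sum_\ell4^\ell\|w_\ell\|^2 .
\end{equation}
The local inverse inequality gives $\|\tilde v\|_*\lesssim\|\tilde v\|_{\mf h}$. With \eqref{interp}, the minimum in \eqref{ASM} is thus $\gtrsim\|v\|_*^2$.

Conversely, let $v\in S$, $v_{\ell_0}:=\Pi_{\ell_0}v$ and $v_\ell:=(\Pi_\ell-\Pi_{\ell-1})v$ for $\ell>\ell_0$. Then $v=\sum_{\ell\ge\ell_0}v_\ell$ in $L^2(\Omega)$. We split the nodal expansion of $v_\ell$ into its active part $w_\ell$ and its inactive part $w'_\ell$. By \eqref{BPX} and $s^24^{\ell_0}<4$,
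\[
s^2\sum_\ell4^\ell\big(\|w_\ell\|^2+\|w'_\ell\|^2\big)\lesssim\|v\|_*^2 .
\]
At a point $y\in\Omega$, only levels with $2^{-\ell}\le\min\{s,2\mf h(y)\}$ contribute to $v-w=\sum_\ell w'_\ell$. Hence, almost everywhere,
\[
|(v-w)(y)|^2\lesssim\min\{s,\mf h(y)\}^2\sum_\ell4^\ell|w'_\ell(y)|^2 .
\]
As $(1+s^2\mf h^{-2})\min\{s,\mf h\}^2\le2s^2$, we obtain $\|v-w\|_{\mf h}\lesssim\|v\|_*$. By \eqref{interp} and \eqref{wbound}, the function $\tilde v:=(v-w)+(w-\mathcal Iw)\in S$ satisfies $\|\tilde v\|_{\mf h}\lesssim\|v\|_*$. The minimum in \eqref{ASM} is therefore $\lesssim\|v\|_*^2$.

\textbf{d) Cost.} The tree is built, and the nodes of $\Sigma$ are assigned to leaves, by passing lists of elements from parents to children. An element meets a bounded number of tree simplices on each of the $O(1+|\log h_{\min}|)$ levels, which gives the cost of the set-up.

A combination of active hat functions is evaluated at all nodes by one sweep down the tree, starting at level $\ell_0$. Each simplex inherits an affine function from its parent and adds the hat functions of its own level. The products $\langle\mb p_{\ell,x},\mb v\rangle$ are obtained by the transposed sweep. Both sweeps cost $O(N)$ operations.

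For the submatrix, only simplices of level $\ell\ge\ell_0$ which contain a node of $\cT_{\rm f}$ are visited. Since $\mf h\le3\cdot2^{-\ell}$ on them, there is a constant $\ell_1$ such that those of level $\ell>\ell_0+\ell_1$ meet only elements with $h_\tau<c_0s$. These simplices and their descendants lie in $\bigcup\cT_{\rm f}$, and counting leaves as in a) shows that there are $O(\#\cT_{\rm f})$ of them. The remaining $\ell_1+1$ levels contribute a bounded number of simplices per node.
\end{proof}

\end{document}
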